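# The exact lifespan of small solutions of two-dimensional quasilinear wave systems with several speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two-dimensional quasilinear wave systems with distinct speeds and quadratic null forms, Hoshiga proved $\liminf\varepsilon^2\log T_\varepsilon\ge 1/H$, where $H$ is computed from the radiation field. We prove that under his hypotheses the limit exists and equals $1/H$. No symmetry or nondegeneracy of the data is assumed, and the wave that breaks may have any of the speeds. We also remove his null condition on the cubic semilinear terms.

## 1. Introduction

Let $0<c_1<\dots<c_m$ and $\Box_i=\partial_t^2-c_i^2\Delta$ on $\mathbb R^{1+2}$. Consider
$$\Box_i u^i=F^i,\qquad F=A^{\alpha\beta}(\partial u)\partial_\alpha\partial_\beta u+B(\partial u),\qquad (u,\partial_tu)|_{t=0}=\varepsilon(f,g).\tag{1}$$
Here $f,g\in C_c^\infty(\mathbb R^2;\mathbb R^m)$, the $A^{\alpha\beta}=A^{\beta\alpha}$ are smooth symmetric $m\times m$ matrices vanishing at $0$, and $B=O(|\partial u|^2)$ is smooth. Let $T_\varepsilon$ be the lifespan of the smooth solution. Write $x=r\omega$, $\omega=(\cos\theta,\sin\theta)$ and $X_i=(-c_i,\omega)$. We keep Hoshiga's assumption on the quadratic terms:

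**(N)** The quadratic part of $F^i$ is $\mathsf a_i^{\alpha\beta\gamma}\partial_\gamma u^i\partial_\alpha\partial_\beta u^i+\sum_j\mathsf b_{ij}^{\alpha\beta}\partial_\alpha u^j\partial_\beta u^j$, where $\mathsf a_i^{\alpha\beta\gamma}X_{i\alpha}X_{i\beta}X_{i\gamma}\equiv0$ and $\mathsf b_{ij}^{\alpha\beta}X_{j\alpha}X_{j\beta}\equiv0$.

Define $\Theta_i(\theta)$ and $\Xi_i(\theta)$ by evaluating at $\partial u^i=zX_i$ and $\partial u^j=0$ for $j\neq i$:
$$A_{ii}^{\alpha\beta}X_{i\alpha}X_{i\beta}=\Theta_iz^2+O(z^3),\qquad B^i=\Xi_iz^3+O(z^4).$$
Let $u_0$ be the free solution with data $(f,g)$. Its radiation fields are $\mathcal F_i(\rho,\theta)=\lim r^{1/2}u_0^i$, taken along $r=c_it+\rho$. With primes denoting $\partial_\rho$, set
$$h_i=-c_i^{-2}\big(\Theta_i\mathcal F_i'\mathcal F_i''+\Xi_i\mathcal F_i'^2\big),\qquad H=\max_{i,\rho,\theta}h_i,\qquad H_0=\max_{i,\rho,\theta}\big(-c_i^{-2}\Xi_i\mathcal F_i'^2\big).$$
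Then $0\le H_0\le H$, since $\mathcal F_i''=0$ wherever a positive $H_0$ is attained.

### Previous results

Hoshiga [H2] proved $\liminf\varepsilon^2\log T_\varepsilon\ge1/H$ assuming (N), $\Xi_i\equiv0$ and $H>0$. To my knowledge, matching upper bounds were known only in special cases. For a single quasilinear equation they are due to Hoshiga [H1] for radial solutions, and to Alinhac [A1] under a nondegeneracy condition on the radiation field. Godin [G] studied the scalar semilinear case.

Klainerman, Wang, Yang and Yu [KWYY] recently obtained the exact limit, with no restriction on the data, for three-dimensional irrotational Euler flow. That is a single wave equation, and their proof takes place in an exterior domain of dependence. Hou and Yin [HY] announce limit formulas for scalar equations outside obstacles. For systems with several speeds, Speck [S] proved shock formation for the fastest wave, and noted that a slower wave would likely require new ideas.

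### The new result

**Theorem 1.** *Assume (N).*

*(a) With no condition on the cubic terms, $\liminf_{\varepsilon\to0}\varepsilon^2\log T_\varepsilon\ge1/H$.*

*(b) If $H>H_0$, then $T_\varepsilon<\infty$ for small $\varepsilon$, and*
$$\lim_{\varepsilon\to0}\varepsilon^2\log T_\varepsilon=\frac1H .$$

Under the hypotheses of [H2] we have $H_0=0<H$. **Hoshiga's inequality is therefore an equality for every system and all data to which it applies.**

The condition $H>H_0$ also holds if $H_0>0$ is attained at a point where $\Theta_i\ne0$. Otherwise, at that angle, $v=H_0+c_i^{-2}\Xi_i\mathcal F_i'^2\ge0$ would have a zero and satisfy $v+\frac{\Theta_i}{2\Xi_i}v'\ge0$. It would then vanish on a half-line, contradicting the decay of $\mathcal F_i'$.

The condition cannot be dropped. The equation $\Box u=u_t^3/(1+u_t^2)$ has $H=H_0>0$ for nonzero data. Its solutions are global, by energy estimates and the inequality $\|v\|_{L^4}^2\lesssim\|v\|_{L^2}\|\nabla v\|_{L^2}$.

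### Method

Section 3 follows the solution until the Jacobian $J$ of one characteristic family has dropped to $e^{-1/\varepsilon}$. Sections 4–6 continue until $J=0$.

Let $\mu$ be the remaining time. In the high-order energy estimate each time derivative costs slightly more than $\mu^{-1}$. Each angular derivative costs only $\mu^{-4/5}$, because $J\ge0$ forces $|\nabla J|\lesssim J^{1/2}$. By interpolation, the loss of one angular derivative is integrable in time. The low-order estimates thus become one-dimensional, and the ordering of the speeds plays no role in them.

We use Alinhac's ghost weight, blow-up coordinates and good unknown [A1, A2], and the method of characteristics of John and Hörmander [Hö]. Singular high-order energies go back to Christodoulou [Ch]. Combining them with interpolation is in the spirit of [BSV].

### Standard facts

Let $\Gamma=(\partial,\Omega,S)$, where $\Omega=\partial_\theta$ and $S=t\partial_t+r\partial_r$. Put $\rho_i=r-c_it$ and $\langle z\rangle=(4+z^2)^{1/2}$.

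- **(F1)** Symmetric hyperbolic systems have unique local smooth solutions with finite propagation speed. These continue while they remain small and their first derivatives remain bounded [M].
- **(F2)** We have $|\Gamma^Iu_0^i|+\langle\rho_i\rangle|\partial\Gamma^Iu_0^i|\lesssim\langle t\rangle^{-1/2}$. Also $r^{1/2}u_0^i\to\mathcal F_i$ with all derivatives, locally uniformly in $\rho_i$ [Hö, §6.2].
- **(F3)** If $\mathfrak m$ is smooth and homogeneous of degree $0$, then $[v,\mathfrak m(D)]\partial_k$ and $\partial_k[v,\mathfrak m(D)]$ have $L^2$ operator norm at most $C\|\nabla v\|_\infty$. The constant is controlled by finitely many derivatives of $\mathfrak m$ on the circle [Ca].
- **(F4)** We have $\langle r\rangle^{1/2}|v|\lesssim\|\Gamma^{\le2}v\|_{L^2}$. Applying $\Gamma$ to a null form gives a sum of null forms [Hö, H2].

## 2. An energy inequality

Put $U=\partial u\in\mathbb R^{3m}$, with blocks $U^i=\partial u^i$, and $G^{kl}=\delta^{kl}\operatorname{diag}(c_i^2)+A^{kl}$. Then (1) becomes the symmetric hyperbolic system $\mathbf A^\alpha(U)\partial_\alpha U=(B(U),0,0)$, where
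$$\mathbf A^\alpha\partial_\alpha V=\Big((I-A^{00})\partial_tV_0-2A^{0k}\partial_kV_0-G^{kl}\partial_kV_l,\ \ \{G^{kl}(\partial_tV_l-\partial_lV_0)\}_{k=1,2}\Big).$$
Multiplying by $(\mathbf A^0)^{-1}$ gives
$$PU=\mathbf S(U),\qquad P=\partial_t+\mathbf B^k(U)\partial_k.\tag{2}$$
Write $\mathbf B(U,\zeta)=\zeta_k\mathbf B^k(U)$. Let $\bar V^i$ be the component of $V^i$ orthogonal to $X_i$.

By (N), $\mathbf A^\alpha(U)=\bigoplus_i\mathbf A_i^\alpha(U^i)+O(|U|^2)$ with $\mathbf A^\alpha_i$ affine. Direct computation gives
$$\begin{gathered}X_{i\alpha}\mathbf A_i^\alpha(zX_i)X_i=0\ \ (z\in\mathbb R),\qquad \langle\omega_k^\perp\mathbf A_i^k(0)X_i,X_i\rangle=0,\\ \langle X_{i\alpha}\mathbf A_i^\alpha(0)V^i,V^i\rangle=-c_i\sum_k(c_iV^i_k+\omega_kV^i_0)^2\le-|\bar V^i|^2/C.\end{gathered}\tag{3}$$
By (3) and (N), the bilinear maps $(d_U\mathbf B(0,\omega)V)Y$ and $d^2\mathbf S(0)(V,Y)$ are bounded by
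$$C\sum_i\big(|V^i||\bar Y^i|+|\bar V^i||Y^i|\big).\tag{4}$$

Each block needs its own ghost weight. This destroys the symmetry, which the next lemma restores.

**Lemma 2.** *Let $\eta(t)>0$ and $0<\mu(t)\le1$. Suppose that $U$, Lipschitz functions $q_i=O(1)$, and functions $0\le g_i\lesssim1/\mu$ satisfy*
$$\partial q_i=g_i\big(X_i+O(\eta)(0,\omega^\perp)+O(\eta^2)\big),\qquad U=O(\eta),\qquad \bar U^i=O(\eta^2),$$
$$\partial U^i=z_iX_i\otimes X_i+O(\eta^2/\mu),\qquad z_i^2\lesssim g_i\eta^2/\mu .$$
*If $\eta$ is small, there is a time-dependent symmetric bilinear form*
$$\mathcal E(V,Y)=\sum_i\int e^{q_i}\langle\mathbf A_i^0(0)V^i,Y^i\rangle\,dx+O(\eta)\|V\|_{L^2}\|Y\|_{L^2}\tag{5}$$
*such that, for smooth $V$ with compact spatial support,*
$$\frac d{dt}\mathcal E(V,V)+\frac1C\sum_i\int g_i|\bar V^i|^2dx\le C\frac{\eta^2}{\mu}\mathcal E(V,V)+2\mathcal E(V,PV).$$
*The constants depend only on the system and on the constants in the hypotheses.*

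*Proof.* The matrix $\mathbf B(U,\zeta)$ has simple eigenvalues near $\pm c_i|\zeta|$, with projections $\Pi_i^\pm$. The $m$ functionals $\zeta_1V_2^i-\zeta_2V_1^i$ annihilate its range. With $G_i=(G^{kl}_{ii})_{kl}$, define a symmetric matrix $\Sigma$ by
$$\langle\Sigma V,V\rangle=\sum_ie^{q_i}\Big(\sum_\pm\langle\mathbf A^0\Pi_i^\pm V,\Pi_i^\pm V\rangle+\frac{(\zeta_1V_2^i-\zeta_2V^i_1)^2}{\langle G_i^{-1}\zeta^\perp,\zeta^\perp\rangle}\Big).$$
Then $\Sigma\mathbf B$ is symmetric, and $\Sigma$ is even and homogeneous of degree $0$ in $\zeta$.

For the decoupled system $\bigoplus\mathbf A_i^\alpha$, with matrices $\mathbf B_d^k$, the same formula gives $\Sigma_d=\bigoplus e^{q_i}\mathbf A_i^0$, by orthogonality of eigenvectors. Hence $\Sigma_1=\Sigma-\Sigma_d$ vanishes to second order in $U$. So $\Sigma_1=O(\eta^2)$ and $\partial_{t,x}\Sigma_1=O(\eta^2/\mu)$, together with all $\zeta$-derivatives on the circle.

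Let $\mathcal K$ be the self-adjoint part of $\Sigma_1(t,x,D)$, and put $\mathcal E(V,Y)=((\Sigma_d+\mathcal K)V,Y)_{L^2}$. This satisfies (5). The operator
$$T=\Sigma_d(\mathbf B^k-\mathbf B_d^k)\partial_k+\mathcal K\mathbf B^k\partial_k$$
has the skew-Hermitian principal symbol $\sqrt{-1}\,(\Sigma\mathbf B-\Sigma_d\mathbf B_d)$. Expanding $\Sigma_1$ in a Fourier series in $\arg\zeta$ and using (F3), we get $\|T+T^*\|+\|\partial_t\mathcal K\|\lesssim\eta^2/\mu$. Therefore
$$\frac d{dt}\mathcal E(V,V)=\sum_i\int\langle\partial_\alpha(e^{q_i}\mathbf A_i^\alpha)V^i,V^i\rangle\,dx+2\mathcal E(V,PV)+O(\eta^2/\mu)\|V\|_{L^2}^2 .$$
By (3), the integrand is at most
$$-g_i|\bar V^i|^2/C+C(\eta g_i+|z_i|)|V^i||\bar V^i|+C\eta^2\mu^{-1}|V^i|^2.$$
Cauchy's inequality finishes the proof. ∎

## 3. Existence until the Jacobian is exponentially small

### 3.1. A decay estimate

The following is a variant of the weighted estimates of Hoshiga and Kubo [HK]. We use the elementary inequality
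$$\langle t\rangle|\overline{\partial v}|\lesssim\langle\rho_i\rangle|\partial v|+|\Gamma v|,\tag{6}$$
where the bar is taken with respect to $X_i$.

**Lemma 3.** *For $\beta>0$ there is an integer $d$ with the following property. Let $0\le\nu\le2$. Let $v$ be supported in $r\lesssim\langle t\rangle$, with $\partial^{\le d+4}v=O(1)$ at $t=0$ and*
$$|\Gamma^{\le d}\Box_iv|\lesssim\langle t\rangle^{\nu-3/2}\sum_j\langle\rho_j\rangle^{-1}.$$
*Then $|v|+\langle\rho_i\rangle|\partial v|+\langle t\rangle|\overline{\partial v}|\lesssim\langle t\rangle^{\nu+\beta-1/2}$.*

*Proof.* The energy inequality gives $|\partial\Gamma^{\le d-2}v|\lesssim\langle t\rangle^3$, so we may assume $t\ge2$.

The fundamental solution is positive. To bound $\Gamma^{\le d}v$ we may therefore replace the source by its radial majorant, cut off at $r\sim\langle t\rangle$. The Bessel functions of orders $0$ and $1$ are $O(z^{-1/2})$. So the Fourier transform of the majorant is $O(|\zeta|^{-1/2}\langle\zeta\rangle^{-1}\langle t\rangle^{\nu-1}\log\langle t\rangle)$, and
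$$r^{1/2}|\Gamma^{\le d}v|\lesssim1+\int_0^t\langle s\rangle^{\nu-1}\log\langle s\rangle\int_0^\infty\frac{|\sin c_i(t-s)z|}{z\langle z\rangle}\,dz\,ds\lesssim t^\nu\log^3t .$$

Let $\vartheta=t^{-\beta/2}/2$, and let $\mathcal B$ be the disc of radius $R=\vartheta\langle\rho_i\rangle$ about $x$. The mean of $r^{-1/2}$ over $\mathcal B$ is $O((\vartheta t)^{-1/2})$. Also $\int_{\mathcal B}|x-x'|^{-1}\langle\rho_j\rangle^{-1}dx'\lesssim\log^2t$. Combine these with
$$|\nabla v(x)|\lesssim R^{-3}\!\int_{\mathcal B}|v|+\int_{\mathcal B}\frac{|\Delta v(x')|}{|x-x'|}dx',\qquad |v(x)|\lesssim R^{-2}\!\int_{\mathcal B}|v|+R\sup_{\mathcal B}|\nabla v|,$$
with $t\partial_t=S-x\cdot\nabla$, and with the Klainerman–Sideris inequality [KS]
$$\langle\rho_i\rangle|\Delta v|\lesssim|\partial\Gamma^{\le1}v|+t|\Box_iv|.$$
For $Y_l=\sup_x(|\Gamma^{\le l}v|+\langle\rho_i\rangle|\partial\Gamma^{\le l}v|)$ we obtain $Y_l\lesssim t^{\nu+\beta-1/2}+\vartheta Y_{l+1}$. Iterate $\lceil10/\beta\rceil$ times, then use the crude bound above and (6). ∎

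### 3.2. The profiles

Let $c_*=\frac13\min(c_1,c_2-c_1,\dots,c_m-c_{m-1})$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $t\ge1/\varepsilon$ put $\tau=\varepsilon^2\log(\varepsilon t)$ and
$$p_i(\tau,\rho_i,\theta)=\chi\Big(\frac{2\rho_i}{c_*t}\Big)\frac{(\partial_r-c_i^{-1}\partial_t)(r^{1/2}u^i)}{2\varepsilon},\qquad a_i=\frac{\Theta_i}{2c_i^2},\qquad b_i=-\frac{\Xi_i}{2c_i^2}.$$
We often omit the index $i$. Define $\Psi(\tau,y,\theta)$ by $\Psi_\tau=ap^2(\tau,\Psi,\theta)$ and $\Psi(0)=y$. Put $\hat p=p\circ\Psi$ and $J=\Psi_y$. For $t\le1/\varepsilon$ put $\Psi=y$ and $J=1$.

The model system $\hat p_\tau=b\hat p^3$, $\Psi_\tau=a\hat p^2$, $\hat p(0)=\mathcal F'$ has a solution $(\hat p^0,\Psi^0)$ with
$$\hat p^0=\frac{\mathcal F'}{(1-2b\mathcal F'^2\tau)^{1/2}},\qquad J^0=\Psi^0_y=\frac{1-\tau h}{1-2b\mathcal F'^2\tau}.\tag{7}$$
It is smooth as long as $\tau H_0<1$.

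Let $e_i\in\mathbb R^{3m}$ have $i$-th block $c_i^{-1/2}X_i$ and all other blocks zero. Set
$$\mu_0=e^{-1/\varepsilon}.$$

**Proposition 4.** *Fix $\bar\tau>0$ with $\bar\tau H_0<1$, and let $\varepsilon$ be small. If $\bar\tau H<1$, the solution exists up to $\tau=\bar\tau$.*

*If $\bar\tau H>1$, there is a first time $t_1<T_\varepsilon$ at which $\min_i\inf J_i=\mu_0$, and $\varepsilon^2\log t_1\to1/H$. There is $c_0>0$ such that, for every fixed $k$ and small $\varepsilon$, the following hold at $t=t_1$.*

1. *Where $J\le c_0$, we have $|y|\le C$ and $J_\tau\le-c_0$.*
2. *The derivatives of order at most $k$ of $\hat p$ and $\Psi-y$ in $(\tau,y,\theta)$ are $O(\langle y\rangle^{-3/4})$.*
3. *For $|\rho_i|\le c_*t$ we have $U=O(t^{-2/5}\langle\rho_i\rangle^{-1})$ and $U-\varepsilon t^{-1/2}p_ie_i=O(t^{-7/5})$. These bounds persist after applying at most $k$ of the fields $\partial_\rho,\ \rho\partial_\rho,\ \partial_\theta,\ \varepsilon^2\partial_\tau$.*

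The first assertion is Theorem 1(a).

*Proof.* Put $\nu=3^{-k}/100$, and take $d$ from Lemma 3 with $\beta=\nu/2$. Put $n_0=k+10d+30$ and $\delta=\nu/(20n_0)$. Write $U_I=\partial\Gamma^Iu$ and $|U^i|_l=\sum_{|I|\le l}|U_I^i|$, and define $|\bar U^i|_l$ likewise.

Consider a time interval on which $\tau\le\bar\tau$ and $\mu(t):=\min_i\inf J_i\ge\mu_0$. Assume there that
$$\begin{aligned}&\text{(B1)}\quad|U^i|_{n_0}\le\varepsilon^{3/4}\langle t\rangle^{\delta-1/2}\langle\rho_i\rangle^{-3/4},\\&\text{(B2)}\quad|U^i|+J_i|U^i|_1\le L\varepsilon\langle t\rangle^{-1/2}\langle\rho_i\rangle^{-3/4},\\&\text{(B3)}\quad\|(\hat p,\Psi)-(\hat p^0,\Psi^0)\|_{C^1_{y,\theta}}\le\delta_0\quad\text{for }t\ge1/\varepsilon.\end{aligned}$$
Here $L$ is large and $\delta_0$ is small. We improve these bounds.

Where $|J^0|$ is small, $\tau h$ is close to $1$. Since $J_\tau=2a\hat p\hat p_y$, (7) and (B3) give $c_0>0$ such that $J\le c_0$ implies $\tau\ge c_0$, $|y|\le C$ and $J_\tau\le-c_0$. Thus $\int\mu^{-1}d\tau\lesssim\log(1/\mu_0)=1/\varepsilon$, and $\mu\ge c_0$ for $\tau\le c_0$. Consequently
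$$\int_0^t\frac{\eta^2}{\mu}\,dt'\le C+C\varepsilon\log\langle t\rangle,\qquad\text{where }\ \eta^2:=\varepsilon^2\langle t\rangle^{-1}+\varepsilon^{1/2}\langle t\rangle^{-9/8}.\tag{8}$$

**Step 1: energy.** Integrating (B1) in $r$ and using (6) gives
$$|\bar U^i|_{n_0-1}\lesssim\varepsilon^{3/4}\langle t\rangle^{\delta-5/4}\lesssim\eta^2.\tag{9}$$
Define $y_i(t,x)$ by $\rho_i=\Psi_i(\tau,y_i,\theta)$, so that $y_i-\rho_i=O(1)$. Put
$$q_i=\int_{-\infty}^{y_i}\langle z\rangle^{-3/2}dz,\qquad g_i=\langle y_i\rangle^{-3/2}/J_i.$$
By (B2), $|U^i|_1^2\lesssim g_i\eta^2/\mu$ and $|U||U|_1\lesssim\eta^2/\mu$. Together with (9) and (B3), this verifies the hypotheses of Lemma 2.

For $|I|=l\le2n_0-4$, (N) and (F4) give
$$|PU_I|\lesssim\sum|U^i_{I_1}||\bar U^i_{I_2}|+\sum|U_{I_1}||U_{I_2}||U_{I_3}|.$$
In each product every order is at most $l$, and the orders sum to at most $l+1$. If one factor has order $l$, estimate the others by (B2) and (9). Otherwise estimate all but the highest factor by (B1) and (9).

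Let $\mathcal E_l=\sum_{|I|\le l}\mathcal E(U_I,U_I)$ and $\mathcal G_l=\sum_i\int g_i|\bar U^i|_l^2\,dx$. We obtain
$$\mathcal E_l'+\mathcal G_l/C\le\big(C\eta^2/\mu+\delta/\langle t\rangle\big)\mathcal E_l+C\langle t\rangle^{4\delta}\big(\mathcal G_{l-1}+\mathcal E_{l-1}/\langle t\rangle\big).$$
By (8) and induction, $\mathcal E_l+\int_0^t\mathcal G_l\lesssim\varepsilon^2\langle t\rangle^{6(l+1)\delta}$. Hence
$$\langle r\rangle^{1/2}|U|_{2n_0-6}\lesssim\varepsilon\langle t\rangle^{6n_0\delta}.\tag{10}$$

**Step 2: decay.** Consider the estimate
$$|\Gamma^{\le l}u^i|+\langle\rho_i\rangle|U^i|_l+\langle t\rangle|\bar U^i|_l\lesssim\varepsilon\langle t\rangle^{\nu'-1/2}.\tag{11}$$
By (10) it holds with $\nu'=2$ and $l=2n_0-6$.

Suppose it holds for some $(\nu',l)$. In the null forms, use it for the higher factor, and use (B1) or (9) for the lower. In the remaining terms use (B1), (10) and $\langle r\rangle\langle\rho_j\rangle\gtrsim\langle t\rangle$. This gives
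$$|\Gamma^{\le l-1}F|\lesssim\varepsilon^{7/4}\big(\langle t\rangle^{\nu'+\delta-1/4}+\langle t\rangle^{\nu/2}\big)\langle t\rangle^{-3/2}\sum_j\langle\rho_j\rangle^{-1}.$$
Apply Lemma 3 to $u-\varepsilon u_0$. Then (11) holds for $(\max(\nu'-\frac15,\nu),\,l-d-1)$.

After ten steps, (11) holds with $\nu'=\nu$ and $l=n_0+4$. For $u-\varepsilon u_0$ it holds with $\varepsilon^{7/4}$ in place of $\varepsilon$. By (F2), this improves (B1) and (B2) where $t\le1/\varepsilon$ or $|\rho_i|\ge c_*t/2$. It also shows that $p|_{\tau=0}\to\mathcal F'$ in $C^{k+1}$, and that $|\Gamma^{\le l}p|\le C_l\langle\rho\rangle^{-3/4}$ at $\tau=0$, with $C_l$ independent of $L$.

**Step 3: the profile equation.** Let $c=c_i$, $t\ge1/\varepsilon$ and $|\rho|\le c_*t$. In this region we may use $\partial_\rho,\partial_\theta,S$ in place of $\Gamma$. The estimates of this step hold after applying up to $n_0$ of these fields. By (11),
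$$U=\varepsilon t^{-1/2}pe_i+O(\varepsilon t^{\nu-3/2}),\tag{12}$$
$$F^i=\varepsilon^3(ct)^{-3/2}(\Theta p^2p_\rho+\Xi p^3)+O(\varepsilon^2t^{4\nu-2}\langle\rho\rangle^{-1}).$$
We also have the identity
$$(\partial_t+c\partial_r)(\partial_r-c^{-1}\partial_t)(r^{1/2}u^i)=-c^{-1}r^{1/2}F^i-cr^{-3/2}(\Omega^2+\tfrac14)u^i.$$
It follows that, on all of $\mathbb R_\rho\times S^1$,
$$p_\tau+ap^2p_\rho=bp^3+\varepsilon^{-2}tR,\qquad R=O(t^{-6/5}\langle\rho\rangle^{-3/4}).\tag{13}$$
Indeed, the nonlinear errors contribute $O(t^{4\nu-3/2}\langle\rho\rangle^{-1})$ to $R$. The angular term and the cutoff contribute $O(t^{\nu-2})$. The integral of $\varepsilon^{-2}t|R|$ along a characteristic is $O(\varepsilon^{1/5}\langle y\rangle^{-3/4})$.

**Step 4: closing the bootstrap.** By (13), $(\hat p,\Psi)$ solves the model system up to this small integrable error. Differentiate in $(y,\theta)$ and use Gronwall's inequality. We get $(\hat p,\Psi)-(\hat p^0,\Psi^0)\to0$ in $C^{k+1}$, which improves (B3). We also get assertion 2 for derivatives in $(y,\theta)$.

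Put $\mathsf D=\partial_\tau+ap^2\partial_\rho$, and let $|p|_l=|\Gamma^{\le l}p|$. Then
$$\mathsf DJ=2app_\rho J,\qquad \mathsf D\Gamma p=-2app_\rho\Gamma p+O(p^2|p|_1)+\varepsilon^{-2}\Gamma(tR).$$
The leading terms cancel in $\mathsf D(J\Gamma p)$. So $|p|+J|p|_1\le C\langle\rho\rangle^{-3/4}$, with $C$ independent of $L$. By (12), this improves (B2).

For $2\le|I|=l\le n_0$,
$$|\mathsf D\Gamma^Ip|\lesssim\mu^{-1}|p|_l+(1+|p|_{l-1})^2|p|_{l-1}+\varepsilon^{-2}t|\Gamma^{\le l}R|.$$
Induction and (8) give $|p|_{n_0}\lesssim t^{C\varepsilon}\langle\rho\rangle^{-3/4}$, which improves (B1).

By (F1), the solution and all these bounds persist until $\tau=\bar\tau$ or $\mu=\mu_0$. Since $J-J^0\to0$ uniformly, (7) gives the assertions about $\bar\tau$ and $t_1$. Assertion 1 was proved before Step 1.

**Step 5: the field $\rho\partial_\rho$.** In $|\rho_i|\le c_*t$, split $U$ into its $e_i$-component and its component $U'$ along the other eigenvectors of $\mathbf B(0,\omega)$. We claim that
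$$U=O(\varepsilon t^{\nu'-1/2}\langle\rho\rangle^{-1}),\qquad U'=O(\varepsilon t^{\nu'-3/2}),\qquad\nu'=3^l\nu,$$
after applying at most $k+2$ of the fields $\partial_\rho,\partial_\theta,S,\rho\partial_\rho$, of which $l\le k$ are $\rho\partial_\rho$.

For $l=0$ this follows from (11). For the inductive step write (1) as
$$\big(\mathbf B(0,\omega)-r/t\big)\partial_rU=(F,0,0)-t^{-1}SU-r^{-1}\mathbf B(0,\omega^\perp)\partial_\theta U.$$
By (N) and the case $l$, the differentiated right side is $O(\varepsilon t^{3\nu'-3/2}\langle\rho\rangle^{-1})$. The matrix on the left acts as $-\rho/t$ on $e_i$, and is uniformly invertible on the other eigenvectors. This proves the case $l+1$.

Consequently (12) and (13), with $\nu$ replaced by $1/100$, also hold after applying $\rho\partial_\rho$ and $\varepsilon^2\partial_\tau=S-\rho\partial_\rho$. This gives assertion 3. At $t=t_1$, the factor $t^{-1/5}$ in $tR$ is smaller than any power of $\varepsilon$. Differentiating the equations for $(\hat p,\Psi)$ in $\tau$ therefore completes assertion 2. ∎

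## 4. The blow-up system

From now on $H>H_0$. Apply Proposition 4 with $1/H<\bar\tau<1/H_0$. Choose $j$ with $\inf J_j=\mu_0$ at $t_1$, and omit the index $j$ from $c,a,p,\Psi,\rho$. The letters $\eta,\mu,J$ now receive new meanings. Put
$$\eta=\varepsilon t_1^{-1/2},\qquad s=\eta^2(t-t_1),\qquad s_0=3\mu_0/c_0,\qquad\ell=10c_ms_0\eta^{-2}.$$
For $0\le s\le s_0$ we have $t=t_1(1+s/\varepsilon^2)<2t_1$. **We shall prove $T_\varepsilon\le2t_1$**, which gives Theorem 1(b).

A large integer $n$ will be fixed in Section 5, and $k=23n+4$. Constants $C$ are independent of $\varepsilon$ **and of $n$**. The letter $K$ denotes any bound of the form $C_n\varepsilon^{-C_n}$. We take $\varepsilon$ small depending on $n$, and we use
$$K\mu_0^{\,q}\to0,\qquad \eta\mu_0^{-q}\to0\qquad\text{for each fixed }q>0.$$

### 4.1. Localization and scaling

Let $\tilde U$ solve (2) with $\tilde U(t_1)=\chi(\rho/\ell)U(t_1)$. While $\tilde U$ is small and $s\le s_0$, it is supported in $|\rho|\le3\ell$. It equals $U$ on $|\rho|\le\ell/2$ as long as both are smooth. This uniqueness statement needs smallness of $\tilde U$ only, because $\mathbf A^\alpha(\tilde U)\partial_\alpha(U-\tilde U)=O(|U-\tilde U|)$.

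Let $\mathcal R(\theta)$ be the matrix whose columns are $e_j$, followed by the other eigenvectors $(\pm c_i,\omega)$ and $(0,\omega^\perp)$ of $\mathbf B(0,\omega)$, each placed in its block. Write
$$\tilde U=\eta\mathcal RW,\qquad W=(w,W'),\qquad W'=\eta Z.$$
The first component has index $0$ and unit vector $\mathbf e$. Let $\bar W$ denote the two components of $W'$ that belong to block $j$.

Equation (2) becomes
$$W_s+\eta^{-2}MW_\rho+NW_\theta=\eta^{-1}Q(W,W)+\mathfrak f,\qquad M=\Lambda+\eta M_1(W)+\eta^2M_2.\tag{14}$$
Here $\Lambda=\operatorname{diag}(0,\Lambda')$ is constant and diagonal, $\Lambda'$ is invertible, and
$$N=(\eta^2r)^{-1}\mathcal R^{-1}\mathbf B(\tilde U,\omega^\perp)\mathcal R.$$
We have $\eta^2r\sim\varepsilon^2$. So for bounded $W$, the coefficients $M_2,N,\mathfrak f$ are functions of $(s,\rho,\theta,W)$ with derivatives bounded by $K$. Also $|\partial_WM_2|\le C$, and $\mathfrak f=0$ when $W=0$.

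By (4), the bilinear maps $Q(W,V)$ and $M_1(W)V$, with their arguments in either order, are bounded by
$$C\big(|W||\bar V|+|W'||V|\big).\tag{15}$$
This reflects the vanishing of certain coefficients, so it persists when the coefficients are differentiated in $\theta$.

### 4.2. Characteristic coordinates

We change variables by $\rho=y+\phi(s,y,\theta)$, and put $J=1+\phi_y$ and $\xi=\phi_\theta$. The symbol $\mathsf r$ denotes any function of $(s,\rho,\theta,w,Z,\xi)$ with derivatives bounded by $K$.

By (15),
$$\mathcal M:=M-\eta^2\xi N=\Lambda+\eta wM_1(\mathbf e)+\eta^2\mathsf r,\qquad M_1(\mathbf e)\mathbf e=0.$$
This matrix is similar to $\mathbf B(\tilde U,\omega-\xi\omega^\perp/r)-c$, so its eigenvalues are real, semisimple and of constant multiplicity. Call the one near zero $\eta^2\lambda$. Since $\Lambda+\eta wM_1(\mathbf e)$ annihilates $\mathbf e$, perturbation theory gives a basis of left eigenvectors
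$$l_0=(1,\eta\mathsf r),\qquad l_\iota=(\eta^2\mathsf r,\ \mathbf e_\iota^*+\eta w\mathsf r+\eta^2\mathsf r)\quad(1\le\iota<3m),\tag{16}$$
where $\mathbf e_\iota^*$ is a coordinate covector. It also gives
$$\lambda=\eta^{-2}\mathcal M_{00}+\eta\mathsf r=aw^2+\eta^{-1}M_1(W)_{00}+\eta\mathsf r.\tag{17}$$

The second equality uses two facts. First, $N_{00}=\eta\mathsf r$ by (3). Second, when $\tilde U$ equals $zX_j$ in block $j$ and vanishes elsewhere, $M_{00}=\Theta_jz^2/(2c)+O(z^3)$.

The term $M_1(W)_{00}$ is linear in $\bar W$. The function $\lambda-\eta^{-1}M_1(W)_{00}$ has derivatives in $(s,\rho,\theta,W,\xi)$ bounded by $K$, and its first $W$-derivatives are bounded by $C$.

Define $\phi$ by the eikonal equation
$$\phi_s=\lambda,\qquad\phi|_{s=0}=\chi(y/\ell)(\Psi-y)|_{t=t_1}.\tag{18}$$
For each $y$ this is a scalar first-order equation in $(s,\theta)$, locally solvable by characteristics. Both $\phi$ and $W$ vanish for $|y|\ge4\ell$.

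In the coordinates $(s,y,\theta)$, equation (14) multiplied by $J$ reads
$$\eta^{-2}\Lambda W_y+E=0,\tag{19}$$
$$E=JW_s+JNW_\theta+\big(\eta^{-1}M_1(W)+M_2-\phi_\theta N-\phi_s\big)W_y-\eta^{-1}JQ(W,W)-J\mathfrak f.$$

Let $D=(\partial_s,\partial_y,\partial_\theta)$ and $\mathbf v=(w,Z,\phi,\xi)$. Put $\|v\|_{\mathcal X}=\|\sup_\theta|v|\|_{L^2_y\cap L_y^\infty}$. For functions supported in $|y|\le4\ell$,
$$\eta\|v\|_{\mathcal X}\le C\mu_0^{1/2}\|v\|_\infty,\qquad\eta\int\sup_\theta|v|\,dy\le C\mu_0^{1/2}\|v\|_{\mathcal X}.\tag{20}$$

**Lemma 5.** *At $s=0$, for $|\alpha|\le k$,*
$$\|D^\alpha w\|_{\mathcal X}+\|D^\alpha\mathbf v\|_\infty\le K,\qquad\|(w,w_y)\|_{\mathcal X}+\|(\mathbf v,Z_y,J)\|_\infty\le C.$$
*Moreover $\inf J=\mu_0$. Where $J\le c_0$, we have $|y|\le C$ and $J_s\le-c_0+o(1)$.*

*Proof.* Use Proposition 4 with order $k+5$, and first work in the variables $(s,\rho,\theta)$. On $|\rho|<\ell$, all derivatives of $\tilde U$ at $s=0$ equal those of $U$.

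On $|\rho|\ge\ell$, assertion 3 bounds $(\ell\nabla_x)^\alpha\tilde U$ by $Kt_1^{-2/5}/\ell$. Since $\ell|\tilde U|\ll1$, equation (2) gives the same bound for $(\ell\partial_{t,x})^\alpha\tilde U$. Passing to $(s,\rho,\theta)$ derivatives costs only powers of $1/\mu_0$. Therefore
$$W-(t_1/t)^{1/2}p\,\mathbf e=O(\eta^{3/2})\quad\text{at }s=0,\ |\rho|\le5\ell,$$
together with its derivatives. In particular $Z=O(\eta^{1/2})$.

The derivatives of $p$ are $O(\mu_0^{-C_n}\langle\rho\rangle^{-3/4})$, and $\Psi_s=a(t_1/t)p^2$. By (17), this equation agrees with (18) up to $O(\mu_0^{-C_n}\eta^{1/2})$, together with its derivatives. Computing $s$-derivatives recursively, we find that the derivatives of $y+\phi-\Psi$ at $s=0$ are $O(\eta^{1/4})$. Those of $w-(t_1/t)^{1/2}\hat p$ are $O(\eta^{1/4}(\langle y\rangle^{-3/4}+\eta))$.

Now use assertions 1 and 2 and (20). The bounds by $C$ use assertion 2 only up to order one, so they are independent of $n$. ∎

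### 4.3. The bootstrap

Call $s_1\in(0,s_0]$ *admissible* if on $[0,s_1)$ the solution $\tilde U$ is smooth and small, $\phi$ is smooth, $J>0$, and
$$\mathcal N:=\sum_{|\alpha|\le n}\Big(\big\|\sup_{s<s_1}|D^\alpha w|\big\|_{\mathcal X}+\sup_{s<s_1}\|D^\alpha\mathbf v\|_\infty\Big)\le\mu_0^{-1/100}.$$
Fix an admissible $s_1$ and put $\mu=s_1-s$. We shall prove $\mathcal N\le K$.

Derivatives of order less than $n$ differ from their initial values by at most $s_0\mathcal N=o(1)$. They therefore keep the bounds of Lemma 5. We claim that
$$\mu/C\le J\le C,\qquad |J_s|\le C,\qquad-J_s/J\le\mu^{-1}+K,\qquad|J_y|+|J_\theta|\le KJ^{1/2}.\tag{21}$$

- Where $J(0)>c_0$ we have $J\ge c_0/2$. Elsewhere $J_s\le-c_0/2$, and $J$ stays positive until $s_1$. This gives the first bound.
- The second follows from (17), since $J_s=\partial_y\lambda$.
- The third follows from the first and from Taylor's formula, which gives $0\le J+\mu J_s+K\mu^2$.
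- The fourth is Glaeser's inequality $|\nabla J|^2\le2J\|\nabla^2J\|_\infty$ for nonnegative functions.

## 5. High derivatives

For $\alpha=(\alpha_s,\alpha_y,\alpha_\theta)$ put
$$[\alpha]=1.1\,\alpha_s+0.7\,\alpha_y+0.8\,\alpha_\theta,\qquad\kappa_\alpha=\mu^{20-[\alpha]}.$$

**Proposition 6.** *If $n$ is large enough, then*
$$\|D^\beta W\|_{\mathcal X}+\|D^\beta(Z,\phi)\|_\infty\le\mu^{15-[\beta]}\qquad(n\le|\beta|\le k-3).\tag{22}$$

### 5.1. The linearized equation

Let $\mathcal I\subset[-5\ell,5\ell]$ be any unit interval, and set
$$\sigma(y)=\mathbf 1_{\mathcal I}+\sup_{s,\theta}\Big(|W|+|W_y|+K^{-1}\sum_{|\beta|<n}|D^\beta W|\Big).$$
For suitable $K$ we have $\|\sigma\|_{\mathcal X}\le C$. All estimates below are uniform in $\mathcal I$. Define
$$\|V\|^2=\int|V|^2J\,dy\,d\theta,\qquad \mathcal G(V)^2=\eta^{-2}\int\sigma^2|\bar V|^2\,dy\,d\theta.$$

Apply Lemma 2 to $\tilde U$, with $q_j=\int_{-\infty}^y\sigma^2$ and $g_j=\sigma^2/J$, and with $q_i=g_i=0$ for $i\ne j$. Its hypotheses hold with constants $C$. Indeed $|Z|+|Z_y|\le C$, we may take $z_j=\eta c^{-1/2}w_y/J$ and $z_i=0$ for $i\ne j$, and
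$$\partial y=J^{-1}\big(X_j-\eta^2\phi_s(1,0,0)-r^{-1}\xi(0,\omega^\perp)\big).$$
Transfer $\mathcal E$ to the frame $\mathcal R$ and divide it by $ct_1$. Then $\mathcal E(V,V)\sim\|V\|^2$, and the leading form in (5) is diagonal.

Let $\mathcal L$ be the linearization of (14) at $W$. By (15), its terms of order zero are bounded by $C\eta^{-1}\sigma J^{-1}|\bar V|+C\mu^{-1}|V|$. Their norm is at most $C\mu^{-1/2}\mathcal G(V)+C\mu^{-1}\|V\|$. Hence
$$\frac d{ds}\mathcal E(V,V)+\mathcal G(V)^2/C\le C\mu^{-1}\mathcal E(V,V)+2\mathcal E(V,\mathcal LV).\tag{23}$$

### 5.2. Good unknowns

Set
$$\psi_\alpha=J^{-1}D^\alpha\phi,\qquad V_\alpha=D^\alpha W-\psi_\alpha W_y.$$
A variation $(\dot W,\dot\phi)$ at fixed $y$ changes $W$ at fixed $\rho$ by $\dot W-\dot\phi W_y/J$. So the linearization of (19) at a solution is $J\mathcal L(\dot W-\dot\phi W_y/J)$. Writing $E'$ for the linearization of $E$, we obtain
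$$\mathcal LV_\alpha=-J^{-1}\mathcal C_\alpha,\qquad\mathcal C_\alpha=D^\alpha E-E'(D^\alpha W,D^\alpha\phi).\tag{24}$$

Next apply $D^\alpha$ to (18), and use $(\partial_s-\lambda_\xi\partial_\theta)J=\lambda_WW_y+\lambda_\rho J$. This gives
$$(\partial_s-\lambda_\xi\partial_\theta)\psi_\alpha=J^{-1}(\lambda_WV_\alpha+\mathcal D_\alpha),\tag{25}$$
where $\mathcal D_\alpha=D^\alpha\lambda-\lambda_WD^\alpha W-\lambda_\rho D^\alpha\phi-\lambda_\xi D^\alpha\xi$.

We prove by induction on $k'=n,\dots,k$ that
$$\|V_\alpha\|+\|\sigma\psi_\alpha\|\le\kappa_\alpha\qquad(n\le|\alpha|\le k').\tag{26}$$
Call a factor $D^\beta W$ or $D^\beta\phi$ *high* if $|\beta|\ge n$. All other factors satisfy $|D^\beta W|\le K\sigma$ and $|D^\beta(Z,\phi)|\le K$.

**Estimate (26) implies (22) for $|\beta|\le k'-3$.** By (21), Sobolev's inequality in $(y,\theta)$, and the freedom in $\mathcal I$,
$$\|D^\beta W\|_{\mathcal X}+\|D^\beta\phi\|_\infty\le C\mu^{-2.1}\kappa_\beta\qquad(n\le|\beta|\le k'-2).$$
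By (19), $\Lambda'Z_y$ consists of the last $3m-1$ components of $-\eta E$. Each term of $\eta D^\beta E$ has either two factors in $\mathcal X$, or one such factor and a factor $\eta$. Integrate in $y$, using Cauchy–Schwarz or (20). Terms with at most one high factor contribute at most $K\mu^{-3.2}\kappa_\beta$. Terms with several high factors are smaller, because each further high factor gains a power $\mu^{15}$. This proves the implication.

### 5.3. Commutators

Assume (26) up to order $k'-1$, and let $n\le|\alpha|\le k'$. Put
$$\mathsf m=\sum_{n\le|\beta|\le k'}\kappa_\beta^{-1}\big(\|V_\beta\|+\|\sigma\psi_\beta\|+\mu^{1/2}\mathcal G(V_\beta)\big),\qquad |V|_\sigma=|V|+\eta^{-1}\sigma|\bar V|.$$
For $n\le|\beta|\le k'$, the definitions give
$$\|D^\beta W\|+\|J^{-1}\sigma D^\beta\phi\|+\mu\big\|J^{-1}|D^\beta W|_\sigma\big\|\le C\kappa_\beta\mathsf m.\tag{27}$$
Call a term $Y$ *harmless* if $\|J^{-1}Y\|\le K\mu^{-0.9}\kappa_\alpha(\mathsf m+\mu)$. We claim that $\sigma\mathcal D_\alpha$ is harmless, and that
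$$\mathcal C_\alpha=\alpha_sJ_sD^\alpha W+\alpha_y\mathcal TD^\alpha W+\text{harmless terms},\qquad\mathcal T=\partial_y(\eta^{-2}\mathcal M-\lambda).\tag{28}$$

To prove this, expand by the Leibniz and chain rules. Since $E$ vanishes for $W\equiv0$, every term of $\mathcal C_\alpha$ has a factor in $\mathcal X$. In $\sigma\mathcal D_\alpha$ the weight $\sigma$ plays this role.

*No high factor.* By (15), each $\eta^{-1}$ combines with a derivative of $W'$ to give a derivative of $Z$. So the term is $O(K\sigma)$, which is harmless for large $n$.

*Two or more high factors.* Each has order at most $k'+2-n\le k'-4$, so (22) applies to it. The weights $[\beta]$ of the factors sum to at most $[\alpha]+2.2$. Treating $\eta^{-1}$ as before, we get $\|J^{-1}Y\|\le K\mu^{6}\kappa_\alpha$.

*Exactly one high factor.* Its index is $\beta=\alpha-\gamma+e$, where $0\ne\gamma\le\alpha$. Here $e$, with $|e|\le1$, is the derivative that the factor already carries in $E$ or $\lambda$. By (15), the term is bounded by $K\sigma|D^\beta\phi|$ or by $K|D^\beta W|_\sigma$.

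Terms of the first kind are harmless by (27), because $[\beta]\le[\alpha]+0.4$. Terms of the second kind are harmless if $[\gamma]\ge[e]+0.1$. This includes all terms with $e=0$ or $|\gamma|\ge2$, and so it covers $\sigma\mathcal D_\alpha$. The following terms remain.

- The terms $(D^\gamma J)D^{\alpha-\gamma}W_s$ and $D^\gamma(JN)D^{\alpha-\gamma}W_\theta$ with $D^\gamma\in\{\partial_y,\partial_\theta\}$. By (21) their coefficients are $O(KJ^{1/2})$. So $\|J^{-1}Y\|\le K\mu^{-0.5}\mu^{-0.4}\kappa_\alpha\mathsf m$, and they are harmless.
- The terms with $D^\gamma=D^e=\partial_s$ or $D^\gamma=D^e=\partial_y$. These are displayed in (28).

This proves the claim.

We next estimate the term containing $\mathcal T$. Suppose $\alpha_y\ge1$, write $D^\alpha=\partial_yD^{\tilde\alpha}$, and put $\mathsf b=\mu^{-1}\kappa_\alpha(\mathsf m+\mu)$. The same expansion gives $\|J^{-1}D^{\tilde\alpha}E\|\le K\mathsf b$. Indeed, the only high factors $D^\beta W$ with $[\beta]>[\alpha]$ are $D^{\tilde\alpha}W_s$ and $D^{\tilde\alpha}W_\theta$, and these are multiplied by $J$. Also $|E|\le K\sigma$, so $|W_y'|\le K\eta^2\sigma$. Hence (19) yields
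$$\|J^{-1}D^\alpha W'\|+\|J^{-1}V_\alpha'\|\le K\eta^2\mathsf b.$$

By (17), $\mathcal T_{00}=O(K\eta)$. The rest of the first column of $\mathcal T$ is $O(K)$, and the other entries are $O(K/\eta)$. So $Y=J^{-1}\mathcal TD^\alpha W$ satisfies
$$\|Y_0\|\le K\eta\mathsf b,\qquad\|Y\|\le K\mathsf b,\qquad\|JY\|\le K\eta^{-1}\kappa_\alpha\mathsf m.$$
Since the leading form in (5) is diagonal,
$$|\mathcal E(V_\alpha,Y)|\le C\big(\|V_\alpha\|\|Y_0\|+\|J^{-1}V'_\alpha\|\|JY\|+\eta\|V_\alpha\|\|Y\|\big)\le K\eta\mu^{-1}\kappa_\alpha^2(\mathsf m+\mu)^2.\tag{29}$$

### 5.4. Proof of (26)

By (5) and (21), the first term in (28) contributes to (23) at most
$$\frac{2\alpha_s}\mu\Big((1+o(1))\mathcal E(V_\alpha,V_\alpha)+C\|V_\alpha\|\|\sigma\psi_\alpha\|\Big).\tag{30}$$
From (25), (21) and $|\lambda_WV|\le C(|V|+\eta^{-1}|\bar V|)$, we get
$$\frac d{ds}\|\sigma\psi_\alpha\|^2\le\frac C\mu\|\sigma\psi_\alpha\|\Big(\|\sigma\psi_\alpha\|+\|V_\alpha\|+\mu^{1/2}\mathcal G(V_\alpha)\Big)+2\|\sigma\psi_\alpha\|\|J^{-1}\sigma\mathcal D_\alpha\|.$$

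Put $\mathcal H_\alpha=\mathcal E(V_\alpha,V_\alpha)+C_1\|\sigma\psi_\alpha\|^2$. Choose $C_1$, independent of $n$, so large that (30) is at most $2.1\,\alpha_s\mathcal H_\alpha/\mu$. Then (23), (24), (28) and (29) give
$$\frac d{ds}\mathcal H_\alpha+\frac{\mathcal G(V_\alpha)^2}C\le\frac{2(1.05\,\alpha_s+C_2)}\mu\mathcal H_\alpha+K(\mu^{0.1}+\eta)\frac{\kappa_\alpha^2(\mathsf m+\mu)^2}\mu,$$
where $C_2$ is independent of $n$.

Now fix $n\ge20(C_2+21)$. Then $[\alpha]-20\ge1.05\,\alpha_s+C_2+1$. Multiply by $\kappa_\alpha^{-2}=\mu^{2[\alpha]-40}$ and sum over $n\le|\alpha|\le k'$:
$$\frac d{ds}\sum\kappa_\alpha^{-2}\mathcal H_\alpha+\frac{\mathsf m^2}{C_n\mu}\le o(1)\frac{\mathsf m^2+\mu^2}\mu.$$
By Lemma 5, $\mathcal H_\alpha(0)\le K/\mu_0$, so the sum is $o(1)$ at $s=0$. It therefore stays $o(1)$. This proves (26), completes the induction, and proves Proposition 6. ∎

## 6. Low derivatives and conclusion

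On the circle we have the Landau–Kolmogorov inequality
$$\|\partial_\theta v\|_\infty\le C_q\|v\|_\infty^{1-1/q}\|\partial_\theta^qv\|_\infty^{1/q}.$$
By Hölder's inequality it also holds in $\mathcal X$. Take $q=22n$ and $|\alpha|\le n$. By (22), $\partial_\theta^qD^\alpha\mathbf v$ in $L^\infty$ and $\partial_\theta^qD^\alpha w$ in $\mathcal X$ are bounded by $\mu^{-0.85q}$. Interpolating with $\mathcal N\le\mu_0^{-1/100}$ gives
$$\|\partial_\theta D^\alpha w\|_{\mathcal X}+\|\partial_\theta D^\alpha\mathbf v\|_\infty\le\mu^{-0.9}\qquad(|\alpha|\le n).\tag{31}$$
The integral of the right side over $[0,s_1)$ is $O(\mu_0^{0.1})$.

Apply the left eigenvectors (16) to (19). Using $N_{00}=\eta\mathsf r$, we get
$$w_s+\eta^2\mathsf rZ_s=\eta\mathsf r\,\partial_\theta(w,Z)+\mathsf rW,\tag{32}$$
$$\eta^{-1}l_\iota(\partial_y+\eta^2J\mathsf r_\iota\partial_s)W=\eta J(\mathsf rW_\theta+\mathsf rW),\qquad 1/C\le|\mathsf r_\iota|\le C.\tag{33}$$

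**Lemma 7.** *For every admissible $s_1$ we have $\mathcal N\le K$.*

*Proof.* Only $|\alpha|=n$ remains to be treated.

*The functions $\phi$ and $\xi$.* Apply $D^\alpha$ to $\phi_s=\lambda$ and $\xi_s=\partial_\theta\lambda$. By (31) the right sides are $O(K\mu^{-0.9})$. Integrate in $s$.

*The function $w$.* By (32), (31) and (20),
$$\|\partial_s(D^\alpha w+\eta^2\mathsf rD^\alpha Z)\|_{\mathcal X}\le K\mu^{-0.9}.$$
Minkowski's inequality gives $\|\sup_s|D^\alpha w|\|_{\mathcal X}\le K$.

*The function $Z$, when $\alpha_\theta\ge1$.* By (31), $|\partial_sD^\alpha Z|\le\mu^{-0.9}$. Integrate in $s$.

*The function $Z$, when $\alpha_y\ge1$.* By (19) and (15), $|D^\alpha Z|\le K\eta\mathcal N$. The same holds for $|\alpha|<n$.

*The derivative $\partial_s^nZ$.* Put
$$z_\iota=\eta^{-1}l_\iota\partial_s^nW=\partial_s^nZ_\iota+O(K\eta\mathcal N).$$
Apply $\partial_s^n$ to (33), noting that $\partial_s^nJ=\partial_s^{n-1}\partial_y\lambda=O(K\mathcal N)$. We get
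$$(\partial_y+\eta^2J\mathsf r_\iota\partial_s)z_\iota=\eta J\mathsf r\,\partial_\theta\partial_s^nW+O(\eta\mathfrak h(y)),\qquad\|\mathfrak h\|_{\mathcal X}\le K\mathcal N^2.$$
Indeed, by (16) and the preceding case, every other term carries either a factor $\eta^2$, or a factor $\eta$ together with a derivative of $w$ of order at most $n$.

By (31), $|\partial_\theta\partial_s^nW'|\le\eta\mu^{-0.9}$. Applying $\partial_\theta\partial_s^{n-1}$ to (32) gives $|\partial_\theta\partial_s^nw|\le K\eta\mu^{-0.9}+\mathfrak h$, after enlarging $\mathfrak h$. Hence
$$|(\partial_y+\eta^2J\mathsf r_\iota\partial_s)z_\iota|\le K\eta^2J\mu^{-0.9}+K\eta\mathfrak h(y).$$
Follow an integral curve in the direction of decreasing $s$, until it reaches $s=0$ or $|y|=4\ell$. Along it $y$ is monotone and $\eta^2J|dy|\le C|ds|$. By (20),
$$|z_\iota|\le K+K\mu_0^{0.1}+K\mu_0^{1/2}\mathcal N^2\le K.\qquad∎$$

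**Proof of Theorem 1(b).** Small $s_1$ are admissible by Lemma 5. Let $s_*$ be the largest admissible value. At a point where $J(0)=\mu_0$ we have $J_s\le-c_0/2$. So $s_*\le2\mu_0/c_0<s_0$.

Suppose that $\inf J>0$ on $[0,s_*)$. Then $\tilde U$ is small and has bounded first derivatives, so it extends smoothly beyond $s_*$ by (F1). The function $\phi$ is bounded in $C^2$, so it extends by the method of characteristics. By Lemma 7 and continuity, a larger value is admissible. This is a contradiction.

Thus $J\to0$ along a sequence of points. At these points $|y|+|\rho|\le C$, and (17) gives
$$-c_0/2\ge J_s=2aww_y+o(1).$$
So $|w_y|\ge1/C$, and
$$|\partial_r\tilde U|\ge\frac{\eta|w_y|}{CJ}\longrightarrow\infty.$$
If $T_\varepsilon>2t_1$, then $\tilde U=\partial u$ near these points, and they lie in a compact set on which $u$ is smooth. This is impossible.

Therefore $t_1<T_\varepsilon\le2t_1$. By Proposition 4, $\varepsilon^2\log T_\varepsilon\to1/H$. ∎
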